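\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}
\newcommand\Ohat{\widehat{\Omega}}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Grunsky maps via residues]
{A residue proof of the Bell--Kaleem theorem on proper holomorphic
mappings of a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om$ be a planar domain bounded by $n$ disjoint Jordan curves, and
choose a point $b_j$ on each curve.  Bell and Kaleem proved that the
$n$-to-one proper holomorphic map of $\Om$ onto the right half plane with
poles at the $b_j$ is, up to a positive factor and an imaginary constant,
a fixed rational function of the values of two Ahlfors maps at
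$z,b_1,\dots,b_n$.  We give a short proof which also exhibits the rational
function as a product of matrices.  Two applications of the residue theorem
determine $n$ weighted sums of the map over each fiber of an Ahlfors map,
and linear algebra recovers the map from these sums.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

On a Jordan domain, one Riemann map $f$ is enough to write down every
conformal map onto the right half plane.  Those with a pole at the
boundary point $b$ are the functions
\begin{equation}
\label{disc}
c\,\frac{f(b)+f(z)}{f(b)-f(z)}+iC,\qquad c>0,\quad C\text{ real}.
\end{equation}
Bell and Kaleem \cite{BK} discovered that a formula of this kind survives
in multiply connected domains if two Ahlfors maps are allowed.  The aim of
this paper is to derive their theorem from the residue theorem.

Let $\Om$ be a bounded domain in the plane whose boundary consists of $n$
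disjoint Jordan curves $\gamma_1,\dots,\gamma_n$.  For $a\in\Om$, the
Ahlfors map $f_a$ is the holomorphic map of $\Om$ into the unit disc that
makes $f_a'(a)$ positive and as large as possible.  Ahlfors \cite{A} showed
that $f_a$ is proper and $n$-to-one.  It is continuous up to the boundary
and carries each $\gamma_j$ bijectively onto the unit circle.

Let $b=(b_1,\dots,b_n)$ with $b_j\in\gamma_j$.  As in \cite{BK}, a
{\it Grunsky map\/} $F_b$ is an $n$-to-one proper holomorphic map of $\Om$
onto the right half plane whose continuous extension to the boundary sends
every $b_j$ to $\infty$.  Such maps exist for all $b$ by a theorem of
Bieberbach \cite{Bi}, for which Grunsky gave a potential theoretic proof
(see \cite{Gr}).  The following is Theorem~1.1 of \cite{BK}.

\begin{thm}[Bell and Kaleem]
\label{main}
There are points $a_1,a_2\in\Om$, with Ahlfors maps $f_1,f_2$, and a
rational function $R$ of $2n+2$ variables with the following property.
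For every $b$ and every Grunsky map $F_b$, there are constants $c>0$ and
$C\in{\mathbb R}$ such that
$$F_b(z)=c\,R\big(f_1(z),f_2(z),f_1(b_1),f_2(b_1),\dots,
f_1(b_n),f_2(b_n)\big)+iC.$$
\end{thm}

Here, as in \cite{BK}, a rational combination of Ahlfors maps is read as a
meromorphic function, so removable singularities are filled in.  No choice
of $b$ is excluded.

The proof in \cite{BK}, which is the only earlier one we know, begins with
Grunsky's construction of $\operatorname{Re}F_b$ from Poisson kernels and a
computation of their periods.  It then substitutes three formulas from
\cite{B2}, for the Poisson, Szeg\H o, and Garabedian kernels, and shows
term by term that the result extends to the double of $\Om$.  Finally, it
appeals to Bell's theorem \cite{B3} that two Ahlfors maps generate the
meromorphic functions on the double.  Bogatyrev \cite{Bo} has given a
different description of proper maps, by exponentials of abelian integrals,
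in terms of zeroes and poles subject to lattice conditions.

Our argument needs neither Grunsky's construction nor the formulas of
\cite{B2}.  We multiply a given Grunsky map by $n$ fixed functions and sum
over the fibers of $f_1$.  The resulting functions on the disc turn out to
be linear combinations of the quotients in (\ref{disc}), and they determine
the map.  Bell's theorem on generators comes out of the same linear
algebra, so we prove it as well.  Beyond standard function theory, we quote
only the theorem of Ahlfors above and Garabedian's formula (\ref{gar}) for
$f_a$, which serves only to select $a_2$.

Several ingredients are old.  The use of the double in this problem goes
back to Bieberbach.  Lemma~\ref{invert} is the classical dual basis formula
for the trace in a function field, and transferring function theory to the
disc by a branched covering is a familiar device (see, e.g., \cite{AV}).
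Lemma~\ref{pair}, and the idea of proving it by separating a fiber with a
second Ahlfors map, are due to Bell \cite{B3}.  Lemma~\ref{hopf} is a
variant of the nondegeneracy of Grunsky's period equations (see \cite{Gr},
\cite[\S\S2--3]{BK}, and \cite{DM}).  Our contribution is the residue
computation of \S\ref{proof} and the formula it produces.

In \S\ref{fibers} we explain how to recover a function from sums over
fibers, and in \S\ref{normal} we choose the $n$ fixed functions.
Theorem~\ref{main} is proved in \S\ref{proof}, and \S\ref{remarks} contains
examples and remarks.

\section{Sums over the fibers of an Ahlfors map}
\label{fibers}

Until the end of \S\ref{proof}, we suppose that the curves $\gamma_j$ are
real analytic.  Let $\Ohat$ be the double of $\Om$, and let $w\mapsto w^*$
be its reflection.  Fix any $a_1\in\Om$, and write $f=f_1$ for its Ahlfors
map.  The rule $f(w^*)=1/\overline{f(w)}$ extends $f$ to a meromorphic
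function of degree $n$ on $\Ohat$.  Call $x\in\C$ {\it regular\/} if the
fiber $f^{-1}(x)$ consists of $n$ distinct points.  All but finitely many
$x$ are regular.  Every point of the unit circle is regular, because its
fiber has one point on each $\gamma_j$.  In particular, $f'\ne0$ on the
boundary.

If $g$ is meromorphic on $\Ohat$, put
$$\Tr(g)(x)=\sum_{f(w)=x}g(w).$$
This function is holomorphic off a finite subset of the Riemann sphere and
has at most power growth at the points of that set, so it is rational.  We
apply $\Tr$ to vectors and matrices entry by entry.  Vectors are columns,
and a superscript $t$ denotes the transpose.

\begin{lem}
\label{invert}
Let $v$ be a vector of $n$ meromorphic functions on $\Ohat$ whose values at
the $n$ points of some regular fiber are finite and linearly independent.
Then the rational matrix $G=\Tr(vv^t)$ has determinant not identically
zero, and every meromorphic function $g$ on $\Ohat$ satisfies
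\begin{equation}
\label{dual}
g(z)=v(z)^t\,G(f(z))^{-1}\,\Tr(gv)(f(z)).
\end{equation}
\end{lem}

\begin{proof}
For a regular fiber $f^{-1}(x)=\{w_1,\dots,w_n\}$ on which $v$ is finite,
let $V$ be the square matrix with columns $v(w_k)$.  Then $G(x)=VV^t$.  By
hypothesis, the rational function $\det G=(\det V)^2$ is not identically
zero.  Hence, for all but finitely many $x$, the matrix $V$ is invertible
and the vector $U=(g(w_1),\dots,g(w_n))^t$ is finite.  Since
$\Tr(gv)(x)=VU$, the rows of the identity
$$U=V^t(VV^t)^{-1}VU$$
are the assertion (\ref{dual}) at $w_1,\dots,w_n$.
\end{proof}

To select the second Ahlfors map, we use Garabedian's formula \cite{Ga},
\begin{equation}
\label{gar}
f_a(z)=\frac{S(z,a)}{L(z,a)},
\end{equation}
where $S$ and $L$ are the Szeg\H o and Garabedian kernels.  For fixed
$z\in\Om$, the function $S(z,a)$ is antiholomorphic in $a\in\Om$, and
$S(z,z)>0$.  The function $L(z,a)$ is holomorphic and nonzero for
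$a\in\Om-\{z\}$, with a simple pole at $a=z$.  These standard facts are
proved in \cite{B1} and collected in \cite[\S3]{B4}.

\begin{lem}
\label{pair}
There is a point $a_2\in\Om$ such that every meromorphic function on
$\Ohat$ is a rational function of $f_1$ and $f_2=f_{a_2}$.
\end{lem}

\begin{proof}
Take a regular fiber $W\subset\Om$ and two distinct points $p,q\in W$.  By
(\ref{gar}), the set of $a\in\Om-W$ with $f_a(p)=f_a(q)$ is closed in
$\Om-W$.  If it had interior points, then on some disc we would have
$$\frac{S(p,a)}{S(q,a)}=\frac{L(p,a)}{L(q,a)}.$$
The left side is antiholomorphic in $a$ and the right side is holomorphic,
so both would be constant.  This is impossible, since the right side is
meromorphic on $\Om$ with a pole at $p$.  The set is therefore nowhere
dense.  As there are finitely many pairs $p,q$, some Ahlfors map $f_2$ is
one-to-one on $W$.

The values of $v=(1,f_2,\dots,f_2^{n-1})^t$ on $W$ now form an invertible
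Vandermonde matrix, and (\ref{dual}) expresses any $g$ rationally in $f_1$
and $f_2$.
\end{proof}

\section{A matrix of normal derivatives}
\label{normal}

For $j<n$, let $\varphi_j$ be the harmonic function on $\Om$ equal to one
on $\gamma_j$ and to zero on the other boundary curves.  Let
$\varphi_n=\ln|f|$.  Define $h=(h_1,\dots,h_n)^t$ by
$$h_j=\frac{\dee\varphi_j/\dee z}{\dee\varphi_n/\dee z}
=\frac{2f}{f'}\,\frac{\dee\varphi_j}{\dee z}.$$
Each $\varphi_j$ is constant on each boundary curve, so it continues
harmonically across the boundary and its gradient there is normal.  Thus
$h_j$ is meromorphic on $\Obar$.  On the boundary it is finite and real,
being the normal derivative of $\varphi_j$ divided by the nonzero normal
derivative of $\varphi_n$.  Consequently $h$ extends meromorphically to
$\Ohat$ by $h(w^*)=\overline{h(w)}$.

Consider the vector of meromorphic differentials
$$\theta=h\,\frac{df}{f}$$
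on $\Ohat$.  Its last entry is $df/f$.  For $j<n$, its $j$-th entry equals
$2(\dee\varphi_j/\dee z)\,dz$ on $\Obar$ and so has no poles there.  It has
none in the other half of $\Ohat$ either, since reflection preserves the
orders of both $h_j$ and $df/f$.  Therefore, with $e=(0,\dots,0,1)^t$,
{\it the poles of $\theta$ are simple and occur only at the zeroes and
poles of $f$.  If $p$ is a zero of $f$ of order $m$, then $\theta$ has
residue $me$ at $p$ and $-me$ at $p^*$.}

\begin{lem}
\label{hopf}
For every $b\in\gamma_1\times\dots\times\gamma_n$, the real matrix $H(b)$
with columns $h(b_1),\dots,h(b_n)$ is invertible.
\end{lem}

\begin{proof}
Let $\lambda$ be a nonzero real vector.  We show that
$\lambda^tH(b)\ne0$, and we may suppose that $\lambda_n\ge0$.  Then
$\varphi=\sum\lambda_j\varphi_j$ is subharmonic.  It is not constant: if
$\lambda_n>0$ it is unbounded, and otherwise it equals $\lambda_j$ on
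$\gamma_j$ for each $j$.  Since $\varphi$ is constant on each boundary
curve, it attains its maximum at every point of some $\gamma_k$.  By the
Hopf lemma, its normal derivative at $b_k$ is not zero.  That is,
$\lambda^th(b_k)\ne0$.
\end{proof}

Applied to the fiber $f^{-1}(1)$, this lemma shows that we may take $v=h$
in Lemma~\ref{invert}.  From now on we write
$$G=\Tr(hh^t)\qquad\text{and}\qquad
(r_1(b),\dots,r_n(b))^t=H(b)^{-1}e.$$

\section{Proof of the main theorem}
\label{proof}

We can now state the analogue of (\ref{disc}).

\begin{thm}
\label{formula}
Every Grunsky map $F_b$ has the form $c\,\Phi_b+iC$ with $c>0$ and $C$
real, where
\begin{equation}
\label{Phi}
\Phi_b(z)=h(z)^t\,G(f(z))^{-1}\sum_{j=1}^n r_j(b)\,h(b_j)\,
\frac{f(b_j)+f(z)}{f(b_j)-f(z)}.
\end{equation}
\end{thm}

\begin{proof}
Write $F=F_b$.  The rule $F(w^*)=-\overline{F(w)}$ extends $F$ to a
meromorphic function of degree $n$ on $\Ohat$.  Hence $b_1,\dots,b_n$ are
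its only poles, and they are simple.

Let $A$ be the sum of the values of $F$ at the $n$ zeroes of $f$, counted
with multiplicity.  Then $\operatorname{Re}A>0$.  After replacing $F$ by
$(F-iC)/c$, with $c=\operatorname{Re}A$ and $C=(\operatorname{Im}A)/n$, we
may assume that $A=1$.  The sum of the values of $F$ at the poles of $f$ is
then $-1$.  Denote the residue of $F\,df/f$ at $b_j$ by $-2\rho_j$.

First apply the residue theorem on $\Ohat$ to $F\theta$.  The zeroes of $f$
together contribute $e$, the poles of $f$ also contribute $e$, and $b_j$
contributes $-2\rho_jh(b_j)$.  Thus
\begin{equation}
\label{first}
\sum_{j=1}^n\rho_j\,h(b_j)=e,
\end{equation}
and Lemma~\ref{hopf} gives $\rho_j=r_j(b)$.

Next take a regular $x$ with $0<|x|<1$, and apply the residue theorem to
$$\frac{f+x}{f-x}\,F\theta=\frac{f+x}{f}\,Fh\,\frac{df}{f-x}.$$
The factor $(f+x)/(f-x)$ is $-1$ at the zeroes of $f$ and $1$ at its poles,
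so the contributions of these points now cancel.  Each point $w$ of
$f^{-1}(x)$ is a new pole, with residue $2F(w)h(w)$.  Adding the residues
at the $b_j$, we find that
\begin{equation}
\label{second}
\Tr(Fh)(x)=\sum_{j=1}^n\rho_j\,h(b_j)\,\frac{f(b_j)+x}{f(b_j)-x}.
\end{equation}
Both sides are rational in $x$, so they agree identically.
Lemma~\ref{invert}, with $g=F$ and $v=h$, now says that $F=\Phi_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{pair}, $h=\eta(f_1,f_2)$ for a vector $\eta(x,y)$ of rational
functions.  Let $M$ be the matrix with columns $\eta(x_j,y_j)$, and let $D$
be the diagonal matrix with entries $(x_j+x)/(x_j-x)$.  By
Lemma~\ref{hopf}, $\det M$ is not identically zero, so
$$R(x,y,x_1,y_1,\dots,x_n,y_n)=\eta(x,y)^t\,G(x)^{-1}MDM^{-1}e$$
is a rational function.  It depends only on $\Om$, $a_1$, and $a_2$.
Substituting the values of $f_1$ and $f_2$ at $z,b_1,\dots,b_n$ turns
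$\eta(x,y)$ into $h(z)$, $M$ into $H(b)$, and $R$ into $\Phi_b(z)$.  This
is legitimate for every $b$, because $h$ has no poles on the boundary and
$\det H(b)$ never vanishes.  Theorem~\ref{formula} completes the proof for
real analytic boundaries.

If the $\gamma_j$ are merely Jordan curves, then $n$ applications of the
Riemann mapping theorem give a conformal map of $\Om$ onto a bounded domain
with real analytic boundary.  By Carath\'eodory's theorem, it extends to a
homeomorphism of the closures.  Under this map, Grunsky maps correspond to
Grunsky maps, and Ahlfors maps correspond to unimodular multiples of
Ahlfors maps.  The two unimodular constants are absorbed into~$R$.
\end{proof}

\section{Applications and remarks}
\label{remarks}

The proof did not use the existence or the uniqueness of Grunsky maps.
Uniqueness up to the constants $c$ and $C$ is a consequence of
Theorem~\ref{formula}.  Together with Bieberbach's existence theorem, it
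shows that the functions $c\,\Phi_b+iC$ are exactly the Grunsky maps.

When $n=1$, the quantities $h$, $G$, and $r_1$ all equal one, and we
recover (\ref{disc}).  When $n=2$, the second residue computation with $1$
in place of $F$ gives $\Tr(h)=2e$.  Thus $h_1$ takes opposite values at the
two points of a fiber, $G$ is diagonal, and
$$\Phi_b(z)=\frac12\sum_{j=1}^2 r_j
\left(1+\frac{h_1(b_j)}{h_1(z)}\right)\frac{f(b_j)+f(z)}{f(b_j)-f(z)},$$
where $r_1=h_1(b_2)/(h_1(b_2)-h_1(b_1))$ and $r_2=1-r_1$.

The number of poles of $F$ mattered only when we solved (\ref{first}).  A
proper map of any degree onto the right half plane has only simple poles,
all on the boundary, and (\ref{first}) and (\ref{second}) hold for it with
the sums taken over those poles.  After normalization, it is therefore
given by (\ref{Phi}), summed over its poles and with the numbers $\rho_j$
in place of $r_j(b)$.  This may be compared with the description by linear
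combinations of Grunsky maps in \cite[\S5]{BK}.

Finally, formula (\ref{Phi}) involves only one Ahlfors map and the harmonic
measures of the boundary curves.  The second Ahlfors map is needed only to
express $h$ rationally.  Any two generators of the meromorphic functions on
$\Ohat$ can replace $f_1$ and $f_2$ in Theorem~\ref{main}, as Bell and
Kaleem also observed.

\end{document}
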